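\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\SM}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\title[Galois cohomology via the big cell]
{Galois cohomology of real reductive groups\\ via the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borovoi's theorem identifies $H^1(\R,G)$, for a connected reductive $\R$-group $G$,
with the set of orbits of a Weyl group in the cohomology of a fundamental torus.
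We give a short proof based on the big Bruhat cell and one product of $2\times2$ matrices.
It needs neither the Cartan decomposition nor any conjugacy theorem for real groups.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected reductive $\R$-group $G$, a maximal compact torus $T_0$ of $G$,
and the centralizer $T$ of $T_0$.
Borovoi \cite{Bo88}, \cite[Theorem 3.1]{Bo} showed that $H^1(\R,T)\to H^1(\R,G)$ is onto
and that its fibers are the orbits of a twisted action of the Weyl group of $T_0$.
Our purpose is to give an elementary proof of this result, stated below as Theorem~\ref{thm:main}.

The compact case is due to Borel and Serre \cite[Theorem 6.8]{BS},
and the surjectivity to Kottwitz \cite[Lemma 10.2]{Ko}.
Both halves of Borovoi's proof rest on the conjugacy of maximal compact tori under $G(\R)$,
which he deduces from the conjugacy of maximal compact subgroups
and of maximal tori in a compact Lie group.
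He also uses the Cartan and Jordan decompositions, the classification of real tori, and twisting.
The proofs of Adams \cite[Section 4]{Ad} and of Adams and Ta\"ibi \cite{AT}
likewise depend on the structure theory of real Lie groups.

None of these tools is used here.
We argue as one does for Hermitian forms.
A generic cocycle lies in the big cell, and its Gauss decomposition diagonalizes it;
this gives the surjectivity.
For the injectivity we need a law of inertia:
the Weyl group orbit of the class of the diagonal part does not depend on the chosen cocycle.
It is enough to check this for minimal parabolic subgroups,
where it comes down to the fact that a circle cuts the Riemann sphere into two discs.
The conjugacy of maximal compact tori becomes a consequence; see Remark~\ref{rem:conj}.

The ingredients have a history.
Applying the uniqueness in the Bruhat decomposition to an element inverted by an involution
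is a device of Springer \cite{Sp85}.
Borel subgroups opposite to their conjugates appear in Wolf \cite{Wo} and Weisfeiler \cite{We}.
Reductions to rank one in such a setting, in the spirit of Witt's chain equivalence theorem,
occur in \cite{We} and in De Medts, K\"ohl, and Horn \cite{DKH}.
Closest in method is the work of Cupit-Foutou and Timashev \cite{CT},
who find the real orbits of a \emph{split} group on a spherical homogeneous space
by joining open Borel orbits through minimal parabolic subgroups.
We follow the same plan for the action on cocycles of $G(\C)$, which is not split as a real group.
No result of these papers is assumed.

\section{Preliminaries}

We identify an algebraic group with its group of complex points,
and we write $g\mapsto\bar g$ for the complex conjugation of an $\R$-group.
Topological terms refer to the classical topology unless the Zariski topology is named.
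The set $H^1(\R,G)$ is the quotient of
\[
Z^1(\R,G)=\{z\in G\mid z\bar z=1\}
\]
by the right action $z*g=g^{-1}z\bar g$ of $G$.

Conjugation acts on the characters and cocharacters of an $\R$-torus by
$\bar\chi(t)=\overline{\chi(\bar t)}$ and $\bar\nu(c)=\overline{\nu(\bar c)}$,
preserving their pairing.
A cocharacter $\nu$ takes values in the largest compact (anisotropic) subtorus
if and only if $\bar\nu=-\nu$.

We use the following textbook facts on a connected reductive group $G$ \emph{over $\C$};
see Springer \cite[Chapters 6--8]{Sp}.
Here $T$ is a maximal torus, and $B=TU$ and $B^-=TU^-$ are opposite Borel subgroups
(that is, $B\cap B^-=T$) with unipotent radicals $U$ and $U^-$.

\begin{enumerate}
\item[(A)] The centralizer of a torus in $G$ is connected and reductive.

\item[(B)] Multiplication is an isomorphism of the variety $U\times T\times U^-$
onto a Zariski open subset $\Omega$ of $G$, the \emph{big cell}.
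Being opposite is a Zariski open condition on pairs of Borel subgroups.

\item[(C)] For each simple root $\alpha$ there is a homomorphism $j_\alpha\colon\SL_2\to G$ such that
$x_\alpha(c)=j_\alpha\SM{1&c\\0&1}$ and $x_{-\alpha}(c)=j_\alpha\SM{1&0\\c&1}$
parametrize the root subgroups $U_{\pm\alpha}$, diagonal matrices go to $T$,
and $n_\alpha=j_\alpha\SM{0&1\\-1&0}$ represents the reflection $s_\alpha$.
If $\beta\ne\alpha$ is another simple root, then $U_{-\alpha}$ and $U_\beta$ commute.

\item[(D)] The group $G$ is generated by $B$ and the minimal parabolic subgroups
$P_\alpha=B\cup Bn_\alpha B$ with $\alpha$ simple.
Each $P_\alpha/B$ is a Riemann sphere $\C\cup\{\infty\}$,
with $x_{-\alpha}(c)B$ corresponding to $c$ and $n_\alpha B$ to $\infty$.
\end{enumerate}

The next two lemmas are standard; we include their proofs.

\begin{lemma}\label{lem:dense}
Let $G$ be a connected linear $\R$-group and $V\subset G\times G$ a nonempty Zariski open subset.
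Then $\{g\in G\mid (g,\bar g)\in V\}$ is dense in $G$.
\end{lemma}

\begin{proof}
Take a regular function $f\neq0$ on $G\times G$ that vanishes outside $V$, and put $\g=\Lie G$.
If our set misses a neighborhood of some $g$, then the holomorphic function
$f(g\exp X,\,\bar g\exp Y)$ on $\g\oplus\g$ vanishes near $0$ on the real form $\{(X,\bar X)\}$.
Its Taylor series is then zero.
So $f$ vanishes near $(g,\bar g)$, and $f=0$ by connectedness, a contradiction.
\end{proof}

\begin{lemma}\label{lem:torus}
For an $\R$-torus $T$, the homomorphism $Z^1(\R,T)\to H^1(\R,T)$ is locally constant.
\end{lemma}

\begin{proof}
A cocycle near $1$ is $\exp X$ with $X$ small.
From $\exp(X+\bar X)=1$ we get $\bar X=-X$, so $\exp X=1*\exp(-X/2)$.
Hence the kernel is open.
\end{proof}

\section{Main result}

From now on $G$ is a connected reductive $\R$-group and $T_0\subset G$ is a maximal compact torus.
We write $T$ for its centralizer, $N_0$ for its normalizer, and $W_0=N_0/T$.

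We first check that $T$ is a torus, and hence a maximal torus of $G$.
By (A) it is connected and reductive.
Applying (B) and Lemma~\ref{lem:dense} to the pairs $(gB'g^{-1},h\overline{B'}h^{-1})$,
where $B'$ is any Borel subgroup of $T$ and $g,h\in T$,
we find a Borel subgroup $B_1$ of $T$ opposite to $\overline{B_1}$.
The maximal torus $S=B_1\cap\overline{B_1}$ of $T$ is real and contains the central torus $T_0$,
which must be its largest compact subtorus.
The sum $\nu$ of the positive coroots of $(T,B_1,S)$ satisfies $\bar\nu=-\nu$.
Thus it takes values in $T_0$ and is central in $T$.
But $\langle\alpha,\nu\rangle=2$ for every simple root $\alpha$ of $T$.
So there are no roots, and $T=S$.

No root of $(G,T)$ is trivial on $T_0$, since its root subgroup would then lie in $T$.
Choose a cocharacter $\mu$ of $T_0$ orthogonal to no root,
and let $B=TU$ be the Borel subgroup whose roots are the $\alpha$ with $\langle\alpha,\mu\rangle>0$.
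As $\bar\mu=-\mu$, conjugation interchanges positive and negative roots. Therefore
\[
\overline U=U^-,\qquad\text{and}\qquad \alpha\mapsto-\bar\alpha\ \text{ permutes the simple roots.}
\]

Every automorphism of $T_0$ commutes with conjugation, which acts on its cocharacters by $-1$.
Hence for $n\in N_0$ the elements $n$ and $\bar n$ act on $T_0$ in the same way,
that is, $n^{-1}\bar n\in T$.
This shows that $W_0=W_0(\R)$ and that
$t*n=n^{-1}tn\cdot n^{-1}\bar n$ lies in $Z^1(\R,T)$ whenever $t$ does.
Since $T$ is normal in $N_0$, we obtain Borovoi's action $[t]*nT=[n^{-1}t\bar n]$
of $W_0(\R)$ on $H^1(\R,T)$. It does not change the image of a class in $H^1(\R,G)$.

\begin{theorem}[Borovoi]\label{thm:main}
The inclusion $T\subset G$ induces a bijection
\[
H^1(\R,T)/W_0(\R)\longrightarrow H^1(\R,G).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: surjectivity.}
Put $Z_\Omega=Z^1(\R,G)\cap\Omega$.
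For any cocycle $z$, Lemma~\ref{lem:dense} applied to $\{(g,h)\mid g^{-1}zh\in\Omega\}$
gives $g$ with $z*g\in\Omega$. So every class in $H^1(\R,G)$ meets $Z_\Omega$.

Let $z\in Z_\Omega$, and write $z=ut\bar v$ with $u,v\in U$ and $t\in T$. Then
\[
u\,t\,\bar v=z=\bar z^{-1}=v^{-1}\,\bar t^{\,-1}\,\bar u^{-1}.
\]
The uniqueness in (B) yields $u=v^{-1}$ and $t\bar t=1$. Thus
\begin{equation}\label{eq:gauss}
z=t*v,\qquad t\in Z^1(\R,T),\quad v\in U,
\end{equation}
and the surjectivity follows.

Let $\delta(z)$ be the orbit of the class of this middle factor $t$.
As $t$ depends continuously on $z$, Lemma~\ref{lem:torus} shows that
\[
\delta\colon Z_\Omega\longrightarrow H^1(\R,T)/W_0(\R)
\]
is locally constant.
Moreover, $Z_\Omega$ and $\delta$ are invariant under $B$.
Indeed, for $b\in B$ write $vb=av'$ with $a\in T$ and $v'\in U$;
then $z*b=(t*a)*v'$ lies in $\Omega$ and has middle factor $t*a$.

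\smallskip
\emph{Step 2: if $p\in P_\alpha$ and both $z$ and $z*p$ lie in $Z_\Omega$, then $\delta(z*p)=\delta(z)$.}
Using \eqref{eq:gauss} to replace $(z,p)$ by $(t,vp)$, we may assume that $z=t\in Z^1(\R,T)$.
By Step 1, the formula $f(qB)=\delta(t*q)$ defines a locally constant function on the open subset
\[
D=\{qB\in P_\alpha/B\mid t*q\in\Omega\}
\]
of the sphere $\C\cup\{\infty\}$, and $f(0)=\delta(t)$. We have to show that $f$ is constant.

The root $\beta=-\bar\alpha$ is simple,
and $x\mapsto t\bar xt^{-1}$ maps $U_{-\alpha}$ antilinearly onto $U_\beta$.
Hence there is a constant $k\in\C^\times$ such that
\begin{equation}\label{eq:line}
t*x_{-\alpha}(c)=x_{-\alpha}(-c)\,x_\beta(k\bar c)\,t\qquad\text{for all }c\in\C.
\end{equation}
If $\beta\neq\alpha$, the first two factors commute, so the product lies in $UU^-T=\Omega$.
Then $D$ contains $\C$, so it is connected and $f$ is constant.

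Suppose that $\beta=\alpha$.
Then $s_\alpha=s_{\bar\alpha}$ commutes with conjugation on $T$, and so it preserves $T_0$.
Thus $n_\alpha\in N_0$, which gives $\infty\in D$ and $f(\infty)=\delta(t*n_\alpha)=f(0)$.
Next,
\[
\begin{pmatrix}1&0\\-c&1\end{pmatrix}\begin{pmatrix}1&k\bar c\\0&1\end{pmatrix}
=\begin{pmatrix}1&k\bar c\\-c&1-k|c|^2\end{pmatrix}.
\]
A matrix in $\SL_2$ with nonzero lower right entry lies in the big cell of $\SL_2$,
which $j_\alpha$ maps into $\Omega$.
By \eqref{eq:line}, therefore, $D$ contains the complement in the sphere of
\[
C=\{c\in\C\mid k|c|^2=1\}.
\]
The set $C$ is empty or a circle centered at $0$,
so each component of its complement contains $0$ or $\infty$.
Hence $f=f(0)$ outside $C$, and by local constancy on all of $D$.

\smallskip
\emph{Step 3: injectivity.}
Let $t,t'\in Z^1(\R,T)$ and $t'=t*g$ with $g\in G$. We need $\delta(t)=\delta(t')$.
By (D) we can write $g=p_1\cdots p_m$ with each $p_i$ in $B$ or in some $P_\alpha$.
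Put $g_0=1$ and $g_i=p_1\cdots p_i$.
Each of the conditions
\[
g_i^{-1}x^{-1}\,t\,y\,\bar g_i\in\Omega\qquad(0\le i\le m)
\]
on $(x,y)$ defines a nonempty Zariski open subset of the irreducible variety $G\times G$.
Lemma~\ref{lem:dense}, applied to their intersection, provides $x\in G$ arbitrarily close to $1$
such that all the cocycles $z_i=t*(xg_i)$ lie in $Z_\Omega$.
Since $z_i=z_{i-1}*p_i$, Steps 1 and 2 give $\delta(z_0)=\dots=\delta(z_m)$.
As $x$ tends to $1$, the cocycles $z_0$ and $z_m$ tend to $t$ and $t'$.
Since $\delta$ is locally constant, $\delta(t)=\delta(t')$.
\end{proof}

\begin{remark}
As in \cite[Lemma 2.1(b)]{Bo}, every class in $H^1(\R,T)$, and hence in $H^1(\R,G)$,
is represented by an element of $T_0(\R)$ of order at most $2$.
Indeed, write a cocycle in $T$ as $t=\exp(X+Y)$ with $\bar X=X$ and $\bar Y=-Y$.
The cocycle $t*\exp(Y/2)=\exp X$ is real, so $\exp 2X=1$.
Then $\nu(e^{2\pi is})=\exp(2sX)$ defines a cocharacter with $\bar\nu=-\nu$,
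and $\exp X=\nu(-1)\in T_0$.
\end{remark}

\begin{remark}\label{rem:conj}
Theorem~\ref{thm:main} implies that any other maximal compact torus $T_0'$
is conjugate to $T_0$ under $G(\R)$.
Construct $(T',B')$ from $T_0'$ as above, and choose $g\in G$ conjugating $(T,B)$ to $(T',B')$.
Both $g$ and $\bar g$ conjugate $(T,\overline B)$ to $(T',\overline{B'})$, so $g^{-1}\bar g\in T$.
By the injectivity, $g^{-1}\bar g=n^{-1}\bar n$ for some $n\in N_0$.
The element $gn^{-1}$ is real and conjugates $T$ to $T'$, hence $T_0$ to $T_0'$.
\end{remark}

\section{Examples}

We illustrate the steps of the proof. The conjugate transpose of a matrix $g$ is written $g^\dagger$.

\begin{example}
Take the compact unitary group, that is, $G=\GL_n$ with $\bar g=(g^\dagger)^{-1}$,
together with its diagonal torus and upper triangular Borel subgroup.
Cocycles are invertible Hermitian matrices,
and \eqref{eq:gauss} is diagonalization by completing squares.
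The group $H^1(\R,T)=\{\pm1\}^n$ records the signs of the diagonal entries,
and $W_0=S_n$ permutes them.
So $\delta$ is the signature, and Step 3 is Sylvester's law of inertia.
\end{example}

\begin{example}
Take $G=\SL_2$ with $\bar g=J(g^\dagger)^{-1}J$, where $J=\diag(1,\varepsilon)$ and $\varepsilon=\pm1$.
The diagonal torus $T$ is compact, and its two classes are represented by $t=\pm1$.
For both we find $k=-\varepsilon$ and $t*n_\alpha=\varepsilon t$.
If $\varepsilon=1$, then $G(\R)=\SU(2)$, the set $C$ is empty, and $\#H^1(\R,G)=2$.
If $\varepsilon=-1$, then $G(\R)=\SU(1,1)\simeq\SL_2(\R)$ and $C$ is the unit circle.
The middle factor of \eqref{eq:line} is $\diag(d^{-1},d)\,t$ with $d=1-|c|^2$.
Its class is $[t]$ inside the circle and $[-t]=[t*n_\alpha]$ outside, and $\#H^1(\R,G)=1$.
\end{example}

\end{document}
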